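# Dynamical Magnetopolarizability of Mesoscopic Grains with Exchange and Zeeman Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average magnetopolarizability of an isolated metallic grain is obtained at frequencies of the order of the level spacing, for any exchange constant $J$ below the Stoner threshold and any Zeeman energy $h$. The known scaling function is the special case $J=h=0$. The static limit, which vanishes in that case, is given exactly by the density of ground-state spin transitions and can have either sign. At the frequencies $h+2J,\ h+3J,\dots$ the absorption jumps and the polarizability has logarithmic singularities.

---

The electric polarizability of a small metallic particle was first related to its level statistics by Gor'kov and Eliashberg [1]. Once screening is included [2], the quantum part is a small correction, which can be singled out by its dependence on a magnetic field [3–5]. This magnetopolarizability has been measured in arrays of isolated rings [6]. At low frequencies it matters whether the chemical potential or the number of electrons is fixed [7]. For a fixed number, Blanter and Mirlin (BM) [8] found a universal function of $\omega/\Delta$, where $\Delta$ is the mean level spacing. It vanishes at $\omega=0$, and its real part, as plotted by BM, is otherwise positive. Treiber *et al.* [9] later included dephasing in a loop expansion. Interaction corrections to the static polarizability were examined numerically [10] and to first order [11].

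In Refs. [8,9] the electron spin supplies only a factor of two. The purpose of the present paper is to find the scaling function when the spin of the grain is free to adjust. The change is of order unity, for two reasons. First, the exchange constant $J$ remains a finite fraction of $\Delta$ at arbitrarily large dimensionless conductance $g$ [12,13]; it is about $0.3\Delta$ in GaAs dots [14]. Second, breaking time-reversal symmetry requires about $g^{-1/2}$ flux quanta. In a three-dimensional grain of size $L$ and mean free path $l$, with free-electron parameters, this field produces a Zeeman energy $h\sim\Delta\sqrt{L/l}\gtrsim\Delta$.

The statistics of the ground-state spin have been studied in Refs. [12,13,15]. The difficulty here is that the spin is decided by the same level spacings that form the energy denominators of the response, so the two cannot be averaged separately. We overcome this by summing over the number of electrons before averaging over disorder. The whole effect of spin then reduces to one integer attached to each level.

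We take $T=0$, neglect spin-orbit scattering and the Cooper channel, and assume that $\omega$ and $h$ are small compared with the Thouless energy. Energies are measured in units of $\Delta$, and $s=\omega/\Delta+i0$. At a fixed number $N$ of electrons the grain is described by the universal Hamiltonian [12]

$$
\hat H=\sum_a\epsilon_a\hat N_a-J\hat{\mathbf S}^2-h\hat S_z ,\qquad 0\le J<1,\quad h\ge0 . \tag{1}
$$

Here $\hat N_a$ is the occupation of orbital $a$. The levels $\epsilon_a$, numbered in increasing order, obey random matrix theory (RMT). The Dyson index is $\beta=1$ without the magnetic field and $\beta=2$ in a field that breaks time-reversal symmetry. The spin is in equilibrium with the static field, but its relaxation rate is much smaller than $\omega$.

The electric field $E$ acts through the screened potential $\Phi$ [3,5], that is, through $\sum_{ab}\Phi_{ab}\hat A_{ab}$ with $\hat A_{ab}=\sum_\sigma c^\dagger_{a\sigma}c_{b\sigma}$. These operators commute with $\hat{\mathbf S}$, so that $[\hat H,\hat A_{ab}]=(\epsilon_a-\epsilon_b)\hat A_{ab}$. In a state with definite occupations, $\langle[\hat A_{ab},\hat A_{cd}]\rangle=\delta_{ad}\delta_{bc}(N_a-N_b)$. The Kubo formula for the interacting grain is therefore

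$$
\alpha_B=\frac{e^2}{E^2\Delta}\,\boldsymbol\delta\Big\langle\sum_{a<b}|\Phi_{ab}|^2\,(N_a-N_b)\,\frac{2(\epsilon_b-\epsilon_a)}{(\epsilon_b-\epsilon_a)^2-s^2}\Big\rangle , \tag{2}
$$

where $\boldsymbol\delta$ is the change produced by the magnetic field. The average is over disorder and over many consecutive values of $N$.

Below the Thouless energy, $|\Phi_{ab}|^2$ may be replaced by its mean $\langle|\Phi|^2\rangle_0$, which is the same for both $\beta$ and is given in Refs. [5,8]. This decoupling from the levels is exact in the invariant ensembles of RMT. For a diffusive grain it is the assumption made by BM, and we adopt it. We write

$$
\alpha_B=\frac{2e^2}{E^2\Delta}\langle|\Phi|^2\rangle_0\,F(s). \tag{3}
$$

Given a level at the origin, let $p_k(\epsilon)$ be the probability density of its $k$th neighbor. Let $R_2(\epsilon)=\sum_kp_k(\epsilon)$ and $R_3(\epsilon,x)$ be the two- and three-level correlation functions, and define

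$$
W_\beta(\epsilon,h)=R_2(\epsilon)\,\theta(\epsilon-h)+\int_h^{h+\epsilon}dx\,R_3(\epsilon,x). \tag{4}
$$

Counting the levels between $0$ and $\epsilon$ gives $W_\beta(\epsilon,0)=\sum_kk\,p_k(\epsilon)$. The result of BM, valid at $J=h=0$, is $F=F_0$ with

$$
F_0(s)=1+\int_0^\infty\frac{2\epsilon\,d\epsilon}{\epsilon^2-s^2}\,\big[W_2(\epsilon,0)-W_1(\epsilon,0)\big],\qquad F_0(0)=0 . \tag{5}
$$

We now determine the occupations in Eq. (2). The lowest state of spin $S$ has $2S$ singly occupied orbitals on top of the doubly occupied ones [13]. It is reached from the state of minimal spin by a chain of flips. The flip $(a,b)$, with $k=b-a\ge1$, moves an electron from orbital $a$ to orbital $b$ and raises $S$ from $(k-1)/2$ to $(k+1)/2$. Its cost is

$$
\epsilon_b-\epsilon_a-\Omega_k,\qquad \Omega_k=h+(k+1)J , \tag{6}
$$

and the next flip in the chain is $(a-1,b+1)$. Every pair $a<b$ occurs in exactly one chain, that of $N=a+b-1$. The ground state performs the initial segment of the chain with the lowest total cost.

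Put $\chi_{ab}=1$ if the flip $(a,b)$ is performed and $\chi_{ab}=0$ otherwise, and introduce

$$
\tau_a=\sum_{b>a}\chi_{ab}-\sum_{b<a}\chi_{ba}. \tag{7}
$$

The occupation of orbital $a$ at minimal spin, $N_a^{(0)}$, increases by one at $N=2a-1$ and again at $N=2a$. By construction, $\sum_N(N_a-N_a^{(0)})=-\tau_a$. For every realization of the spectrum we thus have

$$
\sum_N(N_a-N_b)=4(b-a)+\tau_b-\tau_a . \tag{8}
$$

The sums in Eq. (7) converge rapidly. In a ground state of spin $(k+1)/2$ the last flip has a nonpositive cost, so $k+1$ levels lie in an interval of length $\Omega_k$. For $J<1$ and large $k$ this requires a finite excess of density. The level density in an interval of length $\Lambda$ obeys a large deviation principle with speed $\Lambda^2$, whose rate function vanishes only at the mean density [16]. The probability of this spin is therefore less than $e^{-ck^2}$ at large $k$, with $c>0$, and all moments of $\tau_a$ are finite.

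The first term in Eq. (8) reproduces $F_0$. For the remaining terms, note that there are two values of $N$ per level, and let angular brackets now denote the average per level $a$. Substitution into Eq. (2) gives our main result,

$$
F(s)=F_0(s)+G_2(s;J,h)-G_1(s;J,0), \tag{9}
$$

$$
G_\beta(s;J,h)=\int_0^\infty\frac{2\epsilon\,w(\epsilon)\,d\epsilon}{\epsilon^2-s^2}
=\frac12\Big\langle\tau_a\sum_{b\ne a}\frac{\epsilon_a-\epsilon_b}{(\epsilon_a-\epsilon_b)^2-s^2}\Big\rangle , \tag{10}
$$

$$
w(\epsilon)=\frac14\Big\langle\sum_{b>a}(\tau_b-\tau_a)\,\delta(\epsilon-\epsilon_b+\epsilon_a)\Big\rangle
=-\frac12\Big\langle\tau_a\sum_{b>a}\delta(\epsilon-\epsilon_b+\epsilon_a)\Big\rangle . \tag{11}
$$

The last equality holds because reflection of the spectrum reverses the sign of $\tau$. By spectral rigidity, levels farther than $\Lambda$ from $\epsilon_a$ contribute to the sum in Eq. (10) a term of zero mean and variance $O(\Lambda^{-2}\ln\Lambda)$. Energies of the order of the Thouless energy are thus irrelevant, and $G_\beta$ is universal. For an ensemble containing only even (odd) $N$, one keeps the flips with odd (even) $k$ and doubles $G_\beta$.

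Equation (11) can be expressed through RMT correlation functions at any $J<1$. If the spin is restricted to $S\le(K+1)/2$, each $\chi_{ab}$ is specified by linear inequalities among at most $K+1$ consecutive levels. This restriction affects a fraction $O(e^{-cK^2})$ of the grains. The density for finding levels at $x_1,\dots,x_m$ and exactly $n$ others in an interval $I$ is the coefficient of $z^n$ in the convergent series [17]

$$
\sum_{j\ge0}\frac{(z-1)^j}{j!}\int_{I^j}d^jy\;\mathcal R_{m+j}(x_1,\dots,x_m,y_1,\dots,y_j), \tag{12}
$$

where $\mathcal R_m$ is the $m$-level correlation function. Two properties of $G_\beta$, however, follow exactly without evaluating any such integrals.

The first is the static limit. The joint distribution of levels is proportional to $\prod_{a<b}|\epsilon_a-\epsilon_b|^\beta$, and its logarithmic derivative with respect to $\epsilon_a$ is $\beta\sum_{b\neq a}(\epsilon_a-\epsilon_b)^{-1}$. (For a periodically continued circular ensemble there is no confinement term.) We set $s=0$ in Eq. (10) and integrate by parts. The boundary terms vanish by level repulsion, and

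$$
G_\beta(0)=-\frac1{2\beta}\Big\langle\frac{\partial\tau_a}{\partial\epsilon_a}\Big\rangle . \tag{13}
$$

The derivative is concentrated on the spin transitions. Consider a transition $S\to S+n$ at $h=h_c$. The two states differ in energy by $n(h_c-h)$, and $2n$ distinct orbitals change their occupation by one. Each of these orbitals contributes $\delta\big(n(h_c-h)\big)$ to $-\partial N_a/\partial\epsilon_a$. The total is $2\delta(h-h_c)$, whatever the size $n$ of the jump.

Let $\rho_\beta(J,h)$ be the mean number of such transitions per grain and per unit of $h$, with $h=0$ understood as $h\to+0$. Since there are two values of $N$ per level, $\langle\partial\tau_a/\partial\epsilon_a\rangle=4\rho_\beta$. Hence, for all $J<1$ and all $h$,

$$
G_\beta(0;J,h)=-\frac2\beta\,\rho_\beta(J,h),\qquad F(0)=2\rho_1(J,0)-\rho_2(J,h). \tag{14}
$$

This generalizes the BM identity $F_0(0)=0$ and has a simple meaning. An electric field shifts the levels and would make some grains change their spin. An ac field conserves spin, so this part of the equilibrium response is missing. At lower frequencies it would reappear as relaxation absorption, of the kind considered in Ref. [18].

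The second property concerns singularities in the frequency dependence. As a function of the levels, $\tau_a$ is constant except on the hyperplanes where a spin transition occurs. In the term $b=a+k$ of Eq. (11), integration at fixed $\epsilon_b-\epsilon_a=\epsilon$ smooths out every such discontinuity, unless the hyperplane itself has the form $\epsilon_b-\epsilon_a=\text{const}$. This happens only for the transition made of the single flip $(a,b)$, at $\epsilon=\Omega_k$. When $\epsilon$ increases through this value, $\tau_a$ drops by one.

Denote by $r_k$ the part of $\rho_\beta$ due to the unit steps $(k-1)/2\to(k+1)/2$. The factor $1/2$ in Eq. (11) converts a density per level into a density per grain, so $w$ jumps by exactly $r_k$. For $J>0$ and $s\to\Omega_k$,

$$
\operatorname{Im}G_\beta\big|_{\Omega_k-0}^{\Omega_k+0}=\pi r_k,\qquad \operatorname{Re}G_\beta\simeq-r_k\ln|s-\Omega_k| . \tag{15}
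$$

A purely electric probe thus shows a comb of absorption edges with spacing $J$, even without spin-orbit coupling.

We turn to explicit expressions. Suppose that each flip is performed whenever its own cost is negative, $\chi_{ab}=\theta(\Omega_k-\epsilon_b+\epsilon_a)$. Inserting this into Eqs. (7) and (11), and separating the term in which the flip involves level $b$ itself, we obtain

$$
w(\epsilon)=-\frac12\sum_{k\ge1}\Big[p_k(\epsilon)\,\theta(\Omega_k-\epsilon)+\int_{-\Omega_k}^{\Omega_k}dx\,\operatorname{sgn}x\;P_k(\epsilon,x)\Big], \tag{16}
$$

$$
r_k=\tfrac12\,p_k(\Omega_k),\qquad\rho_\beta=\tfrac12\sum_{k\ge1}p_k(\Omega_k). \tag{17}
$$

Here $P_k(\epsilon,x)$ is the density for finding the $k$th neighbor at $x$ (the left neighbor if $x<0$) and another level at $\epsilon$. It follows from Eq. (12), and $\sum_kP_k=R_3$.

This rule gives the true ground state unless a flip of positive cost is followed by one of negative cost. Successive costs differ by $(\epsilon_{b+1}-\epsilon_b)+(\epsilon_a-\epsilon_{a-1})-2J$. Equations (16) and (17) are therefore exact at $J=0$. At small $J$, level repulsion makes the exceptions rare:

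- For $h>0$, two spacings must be less than $2J$, and the first cost must lie between $0$ and $2J$. The probability is of order $J^{2(\beta+1)}\cdot J$.
- For $h=0$, at least four levels must lie within a distance of order $J$. Three integrations and six repulsion factors give a probability of order $J^{3+6\beta}$.

Fixing one energy difference removes at most one power of $J$. The errors in Eqs. (16) and (17) are thus $O(J^{2\beta+2})$ for $h>0$ and $O(J^{6\beta+2})$ for $h=0$. For the two terms of Eq. (9) these are $O(J^6)$ and $O(J^8)$.

At $J=0$ the sum over $k$ can be performed. Using $R_3(\epsilon,x)=R_3(\epsilon,\epsilon-x)$, we find

$$
w(\epsilon)=\tfrac12\big[W_\beta(\epsilon,h)-W_\beta(\epsilon,0)\big],\qquad G_\beta(0;0,h)=-R_2(h)/\beta . \tag{18}
$$

The static response therefore traces the two-level correlation function as the field is varied, as does the spin susceptibility [19].

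For $\beta=2$, put $\sigma(x)=\sin\pi x/\pi x$. Then [17]

$$
R_3(\epsilon,x)=1-\sigma^2(\epsilon)-\sigma^2(x)-\sigma^2(x-\epsilon)+2\sigma(\epsilon)\sigma(x)\sigma(x-\epsilon).
$$

The squares are integrated with $\int_0^x\sigma^2=\operatorname{Si}(2\pi x)/\pi-x\sigma^2(x)$, and the last term by partial fractions. With $h_\pm=h\pm\epsilon$ and $\operatorname{Cin}x=\int_0^x(1-\cos t)\,dt/t$, the result is

$$
\begin{aligned}
W_2(\epsilon,h)={}&[1-\sigma^2(\epsilon)]\Big[\epsilon+\theta(\epsilon-h)-\frac{\operatorname{Si}(2\pi h_+)-\operatorname{Si}(2\pi h_-)}{\pi}\Big]
+h_+\sigma^2(h_+)-h_-\sigma^2(h_-)\\
&+\frac{\sin2\pi\epsilon}{2\pi^3\epsilon^2}\big[2\operatorname{Cin}(2\pi h)-\operatorname{Cin}(2\pi h_+)-\operatorname{Cin}(2\pi h_-)\big].
\end{aligned} \tag{19}
$$

A closed form also exists at finite $J$ in a strong field, $h\gg1,|s|$. We average over $h$ with a smooth normalized weight $Q(h)$, whose center and width are both of order $H\gg1$. Write $\epsilon_a=a+u_a$; the variance of $u_b-u_a$ grows only as $\ln|b-a|$. The flip $(a,a+k)$ becomes favorable at $h=(1-J)k-J+u_{a+k}-u_a$. Expanding the averaged step functions in $u$ gives

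$$
\bar\tau_a=\sum_kQ\big((1-J)k-J\big)\,(2u_a-u_{a+k}-u_{a-k})+O(H^{-1}\ln H).
$$

The weights sum to $1/(1-J)$ as $H\to\infty$. The terms with $u_{a\pm k}$ are smooth averages over many levels and cancel in $\bar\tau_b-\bar\tau_a$ at fixed $b-a$. This difference therefore equals $2[\epsilon_b-\epsilon_a-(b-a)]/(1-J)$, and for $\beta=2$ Eq. (11) yields

$$
w(\epsilon)=\frac{\epsilon R_2(\epsilon)-W_2(\epsilon,0)}{2(1-J)}+O(J^6). \tag{20}
$$

The term $\epsilon R_2$ is the grand canonical transition density. A strong field thus moves the response part of the way from the canonical to the grand canonical form, by the Stoner-enhanced fraction $1/[2(1-J)]$.

The static limit shows how small the neglected term is. The spin grows on average by $1/[2(1-J)]$ per unit of $h$. To leading order, a value of $S$ is skipped when two distant spacings, each with density $\pi^2x^2/3$, add up to less than $2J$. Consequently,

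$$
G_2(0)=-\frac1{2(1-J)}\Big[1-\frac{16\pi^4}{405}J^6+\dots\Big]. \tag{21}
$$

Finally, let $s$, $J$ and $h$ all be small. To first order $G_2$ vanishes and $F_0=-i\pi^3s/6$. In $G_1$ only the first term of Eq. (16) with $k=1$ survives, with $p_1\simeq\pi^2\epsilon/6$. Integration gives

$$
F(s)\simeq\frac{\pi^2}{6}\Big[2J+\frac s2\ln\frac{s-2J}{s+2J}-i\pi s\Big]. \tag{22}
$$

Both the value $F(0)=\pi^2J/3$ and the singularity at $s=2J$ agree with Eqs. (14) and (15), which were derived independently of this integration. Below the edge the magnetoabsorption is half the BM value, because even grains with a small spacing are triplets and do not absorb at this frequency.

The spin thus changes both main features of the BM function: the magnetopolarizability does not vanish at low frequency, and it need not be positive. In a metallic grain with weak exchange and $h\gg\Delta$, its real part starts from $F(0)\approx-1/2$ and must change sign to reach the limit $F\to1$ at $\Delta\ll\omega\ll h$. In GaAs rings the Zeeman energy is negligible, and the effect comes from exchange. At $J=0.3$, the $k=1$ term of Eq. (17) alone, evaluated with the Wigner surmise, gives $F(0)\approx0.71-0.37=0.34$. This has the sign and the order of magnitude of the grand canonical value $F(0)=1$, which was found to describe the measurements on isolated rings [6,11].

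We do not attempt a fit to those data, since temperature and dephasing are not included and will round the edges. We have also not evaluated $\rho_\beta$ close to the Stoner threshold, where Eqs. (9)–(15) remain valid but Eqs. (16) and (17) do not. A direct test of the theory would be to locate the first edge at $\omega=h+2J$, which would also measure the exchange constant of a grain without attaching leads.

---

[1] L. P. Gor'kov and G. M. Eliashberg, Sov. Phys. JETP **21**, 940 (1965).

[2] M. J. Rice, W. R. Schneider, and S. Strässler, Phys. Rev. B **8**, 474 (1973).

[3] K. B. Efetov, Phys. Rev. Lett. **76**, 1908 (1996).

[4] Y. Noat, B. Reulet, and H. Bouchiat, Europhys. Lett. **36**, 701 (1996).

[5] Ya. M. Blanter and A. D. Mirlin, Phys. Rev. B **57**, 4566 (1998).

[6] R. Deblock, Y. Noat, H. Bouchiat, B. Reulet, and D. Mailly, Phys. Rev. Lett. **84**, 5379 (2000).

[7] B. I. Shklovskii, JETP Lett. **36**, 352 (1982).

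[8] Ya. M. Blanter and A. D. Mirlin, Phys. Rev. B **63**, 113315 (2001).

[9] M. Treiber, P. M. Ostrovsky, O. M. Yevtushenko, J. von Delft, and I. V. Lerner, Phys. Rev. B **88**, 024201 (2013).

[10] R. Berkovits, cond-mat/9607159.

[11] Y. Noat, R. Deblock, B. Reulet, and H. Bouchiat, cond-mat/0107408.

[12] I. L. Kurland, I. L. Aleiner, and B. L. Altshuler, Phys. Rev. B **62**, 14886 (2000).

[13] P. W. Brouwer, Y. Oreg, and B. I. Halperin, Phys. Rev. B **60**, R13977 (1999); Y. Oreg, P. W. Brouwer, X. Waintal, and B. I. Halperin, cond-mat/0109541.

[14] Y. Alhassid and T. Rupp, Phys. Rev. Lett. **91**, 056801 (2003).

[15] I. L. Kurland, R. Berkovits, and B. L. Altshuler, cond-mat/0005424.

[16] D. Holcomb and B. Valkó, arXiv:1311.2981.

[17] M. L. Mehta, *Random Matrices*, 2nd ed. (Academic, New York, 1991).

[18] F. Zhou, B. Spivak, N. Taniguchi, and B. L. Altshuler, Phys. Rev. Lett. **77**, 1958 (1996).

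[19] For a review, see W. P. Halperin, Rev. Mod. Phys. **58**, 533 (1986).
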